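\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}_0}
\newcommand{\rdr}{\rho\partial_\rho}
\newcommand{\ve}{\varepsilon}
\newcommand{\even}{\mathrm{even}}
\newcommand{\Ric}{\operatorname{Ric}}
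\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Meromorphy of the resolvent for symmetric tensors]
{Meromorphy of the Resolvent for Symmetric Tensors on Asymptotically Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On any asymptotically hyperbolic manifold of dimension at least three, the resolvent of the Lichnerowicz Laplacian on trace-free symmetric tensors of any rank is continued, with finite rank poles, to the complement of an explicit discrete set in a branched cover of the plane. No evenness, curvature or divergence condition is imposed. Away from a universal finite set, the continuation is meromorphic everywhere if and only if the metric is even and, to infinite order at the boundary, Einstein (rank two) or of constant curvature (higher rank). For every other metric there are infinitely many essential singularities.
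\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the continuation, through the continuous spectrum, of the resolvent of the Lichnerowicz Laplacian on an asymptotically hyperbolic manifold. For functions, Mazzeo and Melrose \cite{MM} continued the resolvent off a discrete set. Guillarmou \cite{G} proved that it extends to the whole plane with finite rank poles exactly when the metric is even, and that a generic metric produces an essential singularity. Vasy gave another proof for even metrics \cite{V1} and treated the Hodge Laplacian \cite{V2}; see also \cite{CP,Kan}. Homogeneous bundles over convex cocompact hyperbolic manifolds are covered by Bunke and Olbrich \cite{BO}.

The closest earlier work is that of Hadfield \cite{H}. He continues the resolvent on trace-free, \emph{divergence-free} symmetric tensors in two cases: rank two when the metric is even and Einstein, and any rank when the manifold is a convex cocompact quotient of hyperbolic space. He asks whether the Einstein condition is needed, and for precise conditions under which a continuation exists. On a general manifold the Laplacian does not preserve divergence-free tensors. We therefore address these questions for the resolvent on all trace-free tensors.

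Let $\overline X$ be a compact manifold of dimension $n+1\ge3$ with boundary $Y$ and interior $X$. We assume throughout that $g$ is asymptotically hyperbolic: on a collar of $Y$,
\[
g=\frac{d\rho^2+h}{\rho^2},\qquad h\sim\sum_{p\ge0}\rho^ph_p,
\]
with $h$ a family of metrics on $Y$ which is smooth up to $\rho=0$. The metric is \emph{even} if $h_p=0$ for all odd $p$. Fix $m\ge0$. Let $\E=\E^{(m)}$ be the bundle of trace-free symmetric $m$-cotensors and $\Delta$ the Lichnerowicz Laplacian on it. There are $m+1$ thresholds $\tau_k$, and we put
\[
\tau_k=\tfrac{n^2}4-k(k+n-2),\qquad \ell_k=k+\tfrac n2-1 .
\]
The resolvent lives on the connected Riemann surface
\[
\Sigma=\{\zeta=(z,\lambda_0,\dots,\lambda_m)\in\C^{m+2}:\ \lambda_k^2=\tau_k-z\text{ for all }k\}.
\]
We start from $\Res(\zeta)=(\Delta-z)^{-1}$, with $\Re z\ll0$ and all $\Re\lambda_k>0$. The spectral parameter of \cite{H} is $\lambda_m$. With $\N=\{1,2,\dots\}$, define
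\begin{align*}
\B&=\{\lambda_k=\pm\ell_j\text{ for some }j\ne k\},\\
Z&=\{\lambda_j+\lambda_k=-N\text{ for some }j,k\text{ and }N\in\N,\text{ with }j\ne k\text{ or }N\text{ odd}\},\\
Z_\even&=\{\lambda_j+\lambda_k=-N\text{ for some }j\ne k\text{ and }N\in\N,\text{ with }N\equiv j-k \bmod 2\}.
\end{align*}
These subsets of $\Sigma$ depend only on $m$ and $n$. The first is finite and the other two are discrete.

\begin{theorem}\label{thm:all}
Let $(X,g)$ be asymptotically hyperbolic. Then
\[
\Res(\zeta):C_c^\infty(X;\E)\to C^\infty(X;\E)
\]
has a meromorphic continuation to $\Sigma\setminus(\B\cup Z)$ with finite rank poles. If $g$ is even, the same holds on $\Sigma\setminus(\B\cup Z_\even)$.
\end{theorem}

Whether the infinite exceptional set can be removed is decided by the Taylor series of the metric at $Y$.

\begin{definition}
The \emph{curvature condition} in rank $m$ is empty for $m\le1$. For $m=2$ it is $|\Ric+ng|_g=O(\rho^\infty)$. For $m\ge3$ it is that all sectional curvatures are $-1+O(\rho^\infty)$. The metric is \emph{$m$-admissible} if it is even and satisfies this condition.
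\end{definition}

\begin{theorem}\label{thm:good}
If $g$ is $m$-admissible, then $\Res$ is meromorphic on $\Sigma\setminus\B$ with finite rank poles.
\end{theorem}

We call a point an \emph{essential singularity} if $\Res$ is meromorphic on a punctured neighbourhood of it but not at the point, even when poles of infinite rank are allowed.

\begin{theorem}\label{thm:bad}
If $g$ is not $m$-admissible, then $\Res$ has infinitely many essential singularities. More precisely, set
\[
(j,k)=\begin{cases}(1,2)&\text{if the curvature condition fails and }m=2,\\ (m-3,m)&\text{if the curvature condition fails and }m\ge3,\\ (0,0)&\text{if only evenness fails.}\end{cases}
\]
Then for all large $N$ of a suitable parity (odd in the last case), the point $\zeta_N$ at which $\lambda_j+\lambda_k=-N$ and all $\lambda_i$ are negative is an essential singularity.
\end{theorem}

Thus \emph{$\Res$ is meromorphic outside a finite set if and only if $g$ is $m$-admissible}. The global hypotheses of \cite{H} may be replaced by conditions on the boundary jet of the metric, and these conditions are sharp. For $m=0$, Theorems~\ref{thm:all} and~\ref{thm:good} are Guillarmou's, while Theorem~\ref{thm:bad} extends his generic statement to every non-even metric. For $m=1$, Theorem~\ref{thm:good} is Vasy's, and $\B$ is the fibre over $z=0$, where \cite{V2} allows poles of infinite rank.

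We make no claim at the finitely many points of $\B$. In particular, the result of \cite{H} that divergence-free data have finite rank poles at those points too is not recovered. We also do not decide whether poles accumulate at the essential singularities.

For Theorems~\ref{thm:all} and~\ref{thm:good} we let $\Delta-z$ act on rapidly decaying sections supplemented by truncated outgoing expansions, and show that it is Fredholm. This is a boundary value problem of the kind studied in \cite{M,MV,KM,U}. We need holomorphic dependence on moving indicial roots, so we argue directly by freezing coefficients. For Theorem~\ref{thm:bad} we follow Guillarmou in looking for a pole of the scattering operator whose residue has lower order than its regular part. As in Graham and Zworski \cite{GZ}, the residue is the obstruction to a formal expansion. As in Joshi and S\'a Barreto \cite{JSB}, a principal symbol detects the first nontrivial Taylor coefficient. The new point is that, as $N\to\infty$, this symbol converges to an integral of the derivative of the curvature along a hyperbolic geodesic, and this integral transform is injective.

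Section~\ref{sec:geom} describes the Laplacian near infinity. Section~\ref{sec:formal} constructs formal solutions and analyses the model operator. Section~\ref{sec:fred} sets up the Fredholm problem and Section~\ref{sec:obs} computes the obstructions. Section~\ref{sec:proofs} proves the theorems, and Section~\ref{sec:two} spells out rank two.

\section{Geometry and Symmetric Tensors}\label{sec:geom}

\subsection{A single fibre}
We regard symmetric $m$-tensors on $\R^{n+1}$ as complex homogeneous polynomials of degree $m$ in $\xi=(\xi_0,\xi')$, with the Hermitian product for which $\xi_a$ and $\partial_{\xi_a}$ are adjoint. The trace-free tensors form the space $V_m$ of harmonic polynomials, which we also view as the quotient by multiples of $|\xi|^2$. For a null vector $e\in\C^{n+1}$,
\begin{equation}\label{eq:null}
\langle p,(\bar e\cdot\xi)^m\rangle=m!\,p(e).
\end{equation}
Let $\mathcal H_k(\R^n)$ be the harmonic polynomials of degree $k$ in $\xi'$. In the quotient,
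\[
V_m=\bigoplus_{k=0}^mE_k,\qquad E_k=\xi_0^{m-k}\mathcal H_k(\R^n).
\]
The $E_k$ are inequivalent irreducible $O(n)$-modules, and $\pi_k$ denotes the orthogonal projection onto $E_k$. Multiplication by $\xi_0$ identifies the spaces $E_k$ of different ranks, isometrically up to a constant. For $a=m-k$ and $p\in\mathcal H_k$, the harmonic representative of $\xi_0^ap$ is
$\xi_0^ap-\frac{a(a-1)}{2(n+2m-3)}|\xi|^2\xi_0^{a-2}p$ modulo $|\xi|^4$. Applying $\partial_{\xi_0}$ gives, for $m\ge1$,
\begin{equation}\label{eq:xi0}
\xi_0\xi_0^*=\frac{\ell_m^2-\ell_k^2}{n+2m-3}\quad\text{on }E_k .
\end{equation}
Put $A_i=\xi_0\partial_{\xi_i}-\xi_i\partial_{\xi_0}$ and $A(\eta)=\sum\eta_iA_i$. The operator $-\sum A_i^2$ is the difference of the Casimir operators of $O(n+1)$ and $O(n)$. It therefore equals $m(m+n-1)-k(k+n-2)$ on $E_k$. Reflection in $\omega^\perp$ is written $J_\omega$.

\subsection{The Laplacian near infinity}
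With the convention $\Ric_{ab}=R_{acbc}$,
\[
\Delta=\nabla^*\nabla+q(R),\qquad q(R)=\Ric_{ab}\xi_a\partial_{\xi_b}-R_{acbd}\xi_a\xi_b\partial_{\xi_c}\partial_{\xi_d}.
\]
In curvature $-1$, $q(R)=-m(m+n-1)$ on $V_m$. Since $g$ is complete with bounded curvature, $\Delta$ is essentially self-adjoint and bounded below.

After rescaling $\rho$, the collar is $[0,2)\times Y$. We use orthonormal frames $\be_0=\rdr$, $\be_i=\rho e_i$ which are parallel along $\be_0$. They identify $\E$ with the pullback of a bundle $\bigoplus\E_k$ over $Y$, also written $\E$, and
\begin{equation}\label{eq:conn}
\nabla_{\be_0}=\rdr,\qquad\nabla_{\be_i}=\rho\nabla^h_{e_i}+A_i-\tfrac\rho2\textstyle\sum_j(\partial_\rho h)_{ij}A_j .
\end{equation}
On the collar we always multiply sections by $\rho^{-n/2}(\det h/\det h_0)^{1/4}$, so that the $L^2$ measure becomes $\frac{d\rho}\rho\,d\mathrm{vol}_{h_0}$. Let $\Lambda=\sum\lambda_k\pi_k$ and $\I(\sigma)=\Lambda^2-\sigma^2$. Then
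\begin{equation}\label{eq:P}
P:=\Delta-z=\I(\rdr)+\rho B_1(\rho)+\rho^2B_2(\rho)\sim\I(\rdr)+\sum_{p\ge1}\rho^pP_p .
\end{equation}
Here $B_i$ is a smooth family of differential operators on $Y$ of order at most $i$, and $P_p$ is formally self-adjoint of order at most $\min(p,2)$. Replacing each $P_p$ by its symbol of order $p$ gives the \emph{model operator}
\[
P_\eta=\I(\rdr)-2i\rho A(\eta)+\rho^2|\eta|^2 .
\]
This is $P$ on the hyperbolic half-space, acting on sections $e^{iy\cdot\eta}u(\rho)$.

If $g$ is even, then $\rho\mapsto-\rho$ is a formal isometry which acts on $\E_k$ by $(-1)^k$. In that case
\begin{equation}\label{eq:parity}
\pi_jP_p\pi_k=0\quad\text{unless }p\equiv j-k\bmod2 .
\end{equation}

\subsection{The symmetric differential}
Let $\dd=\xi_a\nabla_a$, acting from $\E^{(m-1)}$ to $\E^{(m)}$ in the quotient description. Its adjoint $\delta$ is the divergence. The next formula is a case of the commutator formula of \cite{SW}; see also \cite{L,H}.

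\begin{lemma}\label{lem:T}
The operator $T=\Delta\dd-\dd\Delta$ has order zero and is induced by
\[
\big((\nabla_d\Ric)(\xi,\xi)-2(\nabla_\xi\Ric)(\xi,\be_d)\big)\partial_{\xi_d}+(\nabla_\xi R)(\xi,\be_c,\xi,\be_d)\,\partial_{\xi_c}\partial_{\xi_d}.
\]
In particular, the curvature condition in rank $m$ implies $T=O(\rho^\infty)$ in all ranks up to $m$.
\end{lemma}

\begin{proof}
Let $R_{ba}=[\nabla_b,\nabla_a]$, which acts on $u$ as $R_{bacd}\xi_c\partial_{\xi_d}$. The Ricci identity gives
\[
\nabla^*\nabla\nabla_au-\nabla_a\nabla^*\nabla u=-\Ric_{ad}\nabla_du-2R_{ba}\nabla_bu-(\nabla_bR_{ba})u .
\]
The first two terms cancel against the part of the curvature endomorphism of $T^*X\otimes\E$ which involves the first factor. Hence $\Delta\nabla_au-\nabla_a\Delta u=-(\nabla_bR_{ba})u-(\nabla_aq(R))u$. Multiply by $\xi_a$ and use $\nabla_bR_{bacd}=\nabla_c\Ric_{ad}-\nabla_d\Ric_{ac}$. The resulting operator preserves multiples of $|\xi|^2$, because $\Delta$ and $\xi_a\nabla_a$ do.
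\end{proof}

On $V_{m-1}$ we have $\sum\xi_iA_i=(m-1)\xi_0$ modulo $|\xi|^2$. So \eqref{eq:conn} gives
\begin{equation}\label{eq:dlead}
\dd=\xi_0(\ell_m+\rdr)+O(\rho),\qquad\delta=\xi_0^*(\ell_m-\rdr)+O(\rho),
\end{equation}
where $O(\rho)$ is $\rho$ times a smooth family of differential operators on $Y$. By \eqref{eq:xi0}, $\dd\delta$ acts on $\rho^\sigma C^\infty(Y;\E_k)$ to leading order as
\[
\mu_k(\sigma)=\frac{(\ell_m^2-\sigma^2)(\ell_m^2-\ell_k^2)}{n+2m-3}.
\]
Since $\lambda_k^2+\ell_k^2$ does not depend on $k$,
\begin{equation}\label{eq:mu}
\mu_k(\pm\lambda_k)-\mu_j(\pm\lambda_j)=\frac{(\ell_k^2-\ell_j^2)(\lambda_k^2-\ell_j^2)}{n+2m-3}.
\end{equation}
Thus $\B$ is the set where two of these eigenvalues coincide.

\section{Formal Solutions and the Model Operator}\label{sec:formal}

\subsection{Formal solutions}
Define $F_0=1$ and
\begin{equation}\label{eq:rec}
\I(\sigma+q)F_q(\sigma)=-\sum_{p=1}^qP_pF_{q-p}(\sigma),\qquad q\ge1 .
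\end{equation}
Then $P\sum\rho^{\sigma+q}F_q(\sigma)=\rho^\sigma\I(\sigma)$. Each $F_q(\sigma)$ is a finite combination of differential operators of order at most $q$, with coefficients rational in $(\sigma,z)$. Its symbol of order $q$ is the corresponding coefficient $F_q^\eta(\sigma)$ for $P_\eta$. Taking $z=\tau_k-\lambda^2$, put
\[
u_k(\lambda)=\frac1{\Gamma(\lambda+1)}\sum_{q\ge0}\rho^{\lambda+q}F_q(\lambda)\pi_k .
\]
This is a formal solution of $Pu=0$ whose coefficients are meromorphic in $\lambda$. For $\lambda$ outside a countable set, a formal solution in $\rho^\lambda C^\infty(Y;\E)[[\rho]]$ is determined by its leading coefficient. We refer to this as \emph{formal uniqueness}.

\begin{lemma}\label{lem:holo}
If $g$ is $m$-admissible, then $\dd\delta\,u_k(\lambda)=\mu_k(\lambda)u_k(\lambda)$ when $m\ge1$, and the coefficients of $u_k(\lambda)$ are holomorphic for $\lambda\notin\{\pm\ell_j:j\ne k\}$.
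\end{lemma}

\begin{proof}
By Lemma~\ref{lem:T} and its adjoint, $\dd\delta$ commutes with $P$ on formal series. Formal uniqueness gives the first claim.

Fix $\lambda_*\notin\{\pm\ell_j:j\neq k\}$. We show by induction on $q$ that $F_q(\lambda)\pi_k$ is regular at $\lambda_*$, unless $\lambda_*=-p\in-\N$ and $q\ge2p$, in which case it has at most a simple pole. For $j\ne k$, the recursion and the first claim express both
\[
(\lambda_j^2-(\lambda+q)^2)\,\pi_jF_q\pi_k\quad\text{and}\quad(\mu_j(\lambda+q)-\mu_k(\lambda))\,\pi_jF_q\pi_k
\]
linearly in the earlier coefficients, with polynomial dependence on $\lambda$. By \eqref{eq:mu} the two scalar factors do not both vanish at $\lambda_*$. For $j=k$ the first factor is $-q(2\lambda+q)$, and $\pi_kF_q\pi_k=0$ for odd $q$ by \eqref{eq:parity}. This completes the induction. The factor $1/\Gamma(\lambda+1)$ removes the remaining poles.
\end{proof}

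\subsection{The model operator}
Let $u_k^\eta(\lambda)$ be the series $u_k(\lambda)$ for $P_\eta$. It converges for all $\rho>0$, and Lemma~\ref{lem:holo} applies to it. Write $u^\eta(\zeta)=\sum_ku_k^\eta(\lambda_k)$ and $-\zeta=(z,-\lambda_0,\dots,-\lambda_m)$. A solution of $P_\eta u=0$ is \emph{tempered} if it is polynomially bounded as $\rho\to\infty$. Its derivatives are then polynomially bounded as well.

\begin{lemma}\label{lem:model}
For $\zeta\notin\B$ and $|\eta|=1$ there is an invertible $s(\zeta,\eta)\in\operatorname{End}V_m$, holomorphic in $\zeta$ and $O(n)$-equivariant in $\eta$, such that
\[
u^\eta(\zeta)\phi+u^\eta(-\zeta)\phi'\text{ tempered}\quad\Longrightarrow\quad\phi'=s(\zeta,\eta)\phi .
\]
It preserves each $E_k$, where it is a scalar multiple of an operator tending to $J_\eta$ as $\lambda_k\to\infty$. In particular $u^\eta(\zeta)\phi$ is tempered only if $\phi=0$.
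\end{lemma}

\begin{proof}
Take $\eta=\be_1$. Under $O(n-1)$ we have $E_k=\bigoplus_{l\le k}E_{k,l}$, with $E_{k,l}\simeq\mathcal H_l(\R^{n-1})$, and $J_\eta=(-1)^{k-l}$ on $E_{k,l}$. On $\mathcal H_k(\R^n)$, the operator $\partial_{\xi_1}$ kills $E_{k,k}$ and maps $E_{k,l}$ injectively to $E_{k-1,l}$ for $l<k$. Both $\dd\delta$ and $O(n-1)$ preserve tempered solutions. By Lemma~\ref{lem:holo} and \eqref{eq:mu}, we may therefore assume $\phi,\phi'\in E_{k,l}$.

We reduce to Bessel's equation. In this proof a superscript indicates the rank, and $\eta$ is omitted. For $i>k$, formal uniqueness and \eqref{eq:dlead} give
\[
\delta u_k^{(i)}(\lambda)\phi=(\ell_i-\lambda)\,u_k^{(i-1)}(\lambda)\xi_0^*\phi,\qquad\text{while}\quad\delta u_k^{(k)}(\lambda)=0 .
\]
Next let $\iota=\rho^{-1}\partial_{\xi_0}$, which is contraction with $-\nabla\rho^{-1}$. On the half-space $\nabla^2\rho^{-1}=\rho^{-1}g$. Hence $\nabla^*\nabla\iota u=\iota(\nabla^*\nabla-1)u$ whenever $\delta u=0$. The equation satisfied by $u_i^{(i)}(\lambda)$ is $(\nabla^*\nabla-i-\frac{n^2}4+\lambda^2)u=0$, so $\iota u_i^{(i)}(\lambda)\phi$ satisfies the same equation in rank $i-1$. The first step of \eqref{eq:rec} gives
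\[
F_1^\eta(\lambda)\phi=\frac{\sqrt{-1}}{\ell_{i-1}-\lambda}\,\xi_0\partial_{\xi_1}\phi,
\qquad\text{whence}\qquad
\iota u_i^{(i)}(\lambda)\phi=\frac{\sqrt{-1}}{\ell_{i-1}-\lambda}\,u_{i-1}^{(i-1)}(\lambda)\partial_{\xi_1}\phi .
\]
Finally $A(\eta)$ kills $E_{l,l}\subset V_l$, so on that space $u_l^{(l)}(\lambda)=2^\lambda I_\lambda(\rho)$, with $I_\lambda$ the modified Bessel function. Altogether,
\[
\iota^{k-l}\delta^{m-k}u_k^{(m)}(\lambda)\phi=b_{kl}(\lambda)I_\lambda(\rho)\tilde\phi,\qquad b_{kl}(\lambda)=2^\lambda\frac{\prod_{i=k+1}^m(\ell_i-\lambda)}{\prod_{i=l}^{k-1}(\ell_i-\lambda)},
\]
where $\phi\mapsto\tilde\phi$ is injective and independent of $\lambda$. By continuity this holds at $\lambda=\pm\lambda_k$, where $b_{kl}$ is finite and nonzero. For every $\lambda$, both $I_\lambda$ and $I_{-\lambda}$ are asymptotic to $e^\rho/\sqrt{2\pi\rho}$. So the lemma holds with $s=-b_{kl}(\lambda_k)/b_{kl}(-\lambda_k)$ on $E_{k,l}$. The only factor depending on $l$ is $\prod_{i=l}^{k-1}\frac{\ell_i+\lambda_k}{\ell_i-\lambda_k}$, which tends to $(-1)^{k-l}$.
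\end{proof}

\section{Fredholm Analysis}\label{sec:fred}

\subsection{Function spaces}
Fix $\nu\in\N$ and consider only $\zeta$ with $|\Re\lambda_k|<\nu$ for all $k$. Extend $\rho$ to a positive function on $X$. The Sobolev spaces $H^a(X)$ are those defined by $g$ and $\nabla$; on the collar they are defined by the derivatives $\rdr$ and $\rho\partial_y$.

Let $D=(1+\nabla^*\nabla)^{1/2}$ on $\E$ over $(Y,h_0)$. It commutes with each $\pi_k$, and $D^\sigma$ is a pseudodifferential operator with principal symbol $|\eta|^\sigma$ \cite{S}. By the spectral theorem,
\begin{equation}\label{eq:iso}
\|\psi(\rho D)\phi\|_{L^2(\R^+\times Y)}=\|\psi\|_{L^2(dt/t)}\|\phi\|_{L^2(Y)} .
\end{equation}
Fix $\chi\in C_c^\infty([0,1))$ equal to $1$ near $0$. For $\phi\in H^\nu(Y;\E)$ put
\[
K_\sigma\phi=\sum_{q=0}^{2\nu}\rho^{\sigma+q}F_q(\sigma)\chi(\rho D)D^\sigma\phi,
\qquad
K(\zeta)=\sum_k\frac{K_{\lambda_k}\pi_k}{\Gamma(\lambda_k+1)} .
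\]
The family $K(\zeta)$ may have poles where two exponents differ by an integer. For $\zeta$ near a given $\zeta_0$ we therefore also use the holomorphic family
\[
\tilde K(\zeta)=\sum_k\frac1{2\pi i}\oint\frac{K_\sigma\pi_k\,d\sigma}{(\sigma-\lambda_k)\,\Gamma\big(1+\frac{\sigma+\lambda_k}2\big)},
\]
where the $k$th integral is over a small fixed circle centred at $\lambda_k(\zeta_0)$.

\begin{definition}
Let $\zeta_0\notin\B$. A \emph{frame} near $\zeta_0$ is either
\begin{enumerate}
\item $K$, provided that all $u_k(\lambda_k)$ are holomorphic near $\zeta_0$; or
\item $\tilde K$, provided that $\zeta_0\notin Z$, or that $g$ is even and $\zeta_0\notin Z_\even$.
\end{enumerate}
For a frame $K'$ and $(v,\phi)\in H^2(X)\oplus H^\nu(Y)$, we set
\[
\cU(\zeta)(v,\phi)=\rho^\nu v+K'(\zeta)\phi,\qquad\cP(\zeta)=\rho^{-\nu}P\,\cU(\zeta).
\]
\end{definition}

By \eqref{eq:iso}, $\cU(\zeta)$ is holomorphic with values in the bounded operators into $\rho^{-\nu}L^2(X)$. To compute $\cP$, note that $PK_\sigma$ is the sum of $\rho^\sigma\I(\sigma)\chi(\rho D)D^\sigma$ and terms
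\[
\rho^{\sigma+q}B(\rho)\chi_1(\rho D)D^\sigma,
\]
where $B$ is a smooth family of differential operators of order at most $q$. In each such term either $\chi_1\in C_c^\infty((0,1))$, or $\chi_1=\chi$ and $q>2\nu$. The term with $\I(\sigma)$ contributes nothing to $PK'$, since $\I(\lambda_k)\pi_k=0$. Hence $L=\rho^{-\nu}PK'D^{-\nu}$ is a finite sum
\begin{equation}\label{eq:L}
L=\sum_a\cT_a(\rho)\psi_a(\rho D).
\end{equation}
Here the $\cT_a=BD^{-q}$ are smooth families in $\Psi^0(Y)$, and the $\psi_a\in L^2(dt/t)$ are supported in $[0,1]$ and depend holomorphically on $\zeta$. So $\cP(\zeta)$ is a holomorphic family of bounded operators into $L^2(X)$.

The \emph{model} $L_\eta$ of a sum \eqref{eq:L} is obtained by replacing $\cT_a(\rho)$ by the principal symbol of $\cT_a(0)$, and $D$ by $|\eta|$. For $|\eta|=1$ it equals $\rho^{-\nu}P_\eta K'_\eta$, where $K'_\eta$ is built from $F_q^\eta$ in the same way.

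Say that $\zeta$ has \emph{no integer relations} if $\lambda_j+\lambda_k\notin\Z$ for all $j,k$ and $\lambda_j-\lambda_k\notin\Z$ for $j\ne k$. Call it \emph{generic} if in addition $\Re\lambda_k\notin\Z$ for all $k$. Generic points are open and dense.

For the frame $K$ and any $e\in C^\infty(Y;\E)$, we have $\chi(\rho D)e=e+O(\rho^\infty)$. Therefore
\begin{equation}\label{eq:weak}
\big(\cU(v,\phi)(\rho,\cdot),e\big)=\sum_k\big(u_k(\lambda_k)D^{\lambda_k}\phi,e\big)+O(\rho^\nu),
\end{equation}
with the series truncated, locally uniformly in $\zeta$. In particular $\cU(\zeta)$ is injective for this frame if no $\lambda_k$, and no $\lambda_j-\lambda_k$ with $j\ne k$, is an integer.

\begin{lemma}\label{lem:frames}
At a generic point, $\cU(\zeta)$ is injective for every frame, and its range does not depend on the frame.
\end{lemma}

\begin{proof}
We evaluate $\tilde K$ by residues. The pole $\sigma=\lambda_k$ gives $K(\zeta)\pi_k$. The other poles are simple and lie at $\sigma=\pm\lambda_j-p$ with $p\in\N$; if $g$ is even, only $p\equiv j-k$ occurs. Such a pole is enclosed only if $\lambda_k+p=\pm\lambda_j$ at $\zeta_0$. For the minus sign, the hypothesis on $\zeta_0$ forces $j=k$ and $p$ even, and then $1/\Gamma$ cancels the pole. For the plus sign, \eqref{eq:rec} shows that the residue of $\sum\rho^{\sigma+q}F_q(\sigma)\pi_k$ is $u_j(\lambda_j)C_{jk}$, with $C_{jk}$ a differential operator of order at most $p$.

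It remains to move $C=C_{jk}$ past the cutoff. By \eqref{eq:iso}, the operator $\rho^b\chi_1(\rho D)$ maps $H^a(Y)$ to $L^2(\frac{d\rho}\rho;H^{a+b}(Y))$ in three cases: for $\chi_1=\chi$ if $b>0$, for $\chi_1=1-\chi$ if $b<0$, and for $\chi_1\in C_c^\infty((0,1))$ and all $b$. Since $[C,\chi(\rho D)]=-[C,(1-\chi)(\rho D)]$, it follows that
\[
\rho^b[C,\chi(\rho D)]:H^a(Y)\to L^2(\tfrac{d\rho}\rho;H^{a+b-p}(Y)),\qquad b\ne0,
\]
and likewise after applying $\rdr$. Take $a=\nu-\Re\lambda_j+p$ and $b=\Re\lambda_j+q-\nu+i$ with $i=0,1,2$; these values of $b$ are nonzero by genericity. Thus the commutator terms lie in $\rho^\nu H^2(X)$, as do the terms caused by the shift in truncation. We obtain
\[
\tilde K(\zeta)\phi-K(\zeta)(1+\cN)\phi\in\rho^\nu H^2(X).
\]
Here $\cN\in\Psi^0(Y)$ has blocks proportional to $D^{-\lambda_j}C_{jk}D^{\lambda_j-p}$. Such a block occurs only if $\lambda_j-\lambda_k\in\N$ at $\zeta_0$, so $\cN$ is nilpotent. The lemma follows.
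\end{proof}

\subsection{Freezing coefficients}
Let $L$ be any sum \eqref{eq:L}, acting on $L^2$ sections of $\E$ or $\E\oplus\E$ over $Y$, whose model is $O(n)$-equivariant and the same at all points. For $U=(v,\phi)\in H^2(X)\oplus L^2(Y)$ put
\[
\cP U=\rho^{-\nu}P\rho^\nu v+L\phi,\qquad\cP_\eta U=\rho^{-\nu}P_\eta\rho^\nu v+L_\eta\phi .
\]
In the second formula $\phi$ is a vector, and $(\rho|\eta|)^a(\rdr)^bv\in L^2(\R^+,\frac{d\rho}\rho)$ for $a+b\le2$.

Near $\rho=0$, the operator $\rho^{-\nu}P_\eta\rho^\nu$ is a small perturbation of $\I(\rdr+\nu)$, which is invertible by the Mellin transform. Near infinity it is coercive when $\eta\neq0$. Hence $\cP_\eta$ has closed range. Dilations and rotations make all $\cP_\eta$ with $\eta\ne0$ unitarily equivalent.

\begin{lemma}\label{lem:freeze}
Suppose that $U_i=(v_i,\phi_i)\to0$ weakly and $\cP U_i\to0$ in norm.
\begin{enumerate}
\item If $\cP_\eta$ is injective, then $U_i\to0$ in norm.
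\item Let $Q\in\Psi^0(Y)$ have an equivariant principal symbol $q(\eta)$, the same at all points, with $q(\eta)\phi=0$ whenever $\cP_\eta(v,\phi)=0$. Then $Q\phi_i\to0$ in norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty(\overline X)$ act on $U$ by $(\varphi v,\varphi|_Y\phi)$. We claim that $[\cP,\varphi]$ is compact. On the first component it is $\rho$ times a bounded operator $H^1(X)\to L^2(X)$. In \eqref{eq:L}, an extra factor of $\rho$ makes a term compact, because $\rho\psi(\rho D)=(t\psi)(\rho D)D^{-1}$. So we may evaluate $\cT_a$ and $\varphi$ at $\rho=0$. The Mellin transform then turns $\cT\psi(\rho D)$ into the family
\[
\hat\psi(\tau)\,\cT D^{i\tau},\qquad\tau\in\R,\quad\hat\psi\in L^2(\R).
\]
The operators $[\cT D^{i\tau},\varphi]$ are compact and uniformly bounded, so the claim follows by dominated convergence. Hence $\cP\varphi U_i\to0$. For $\varphi\in C_c^\infty(X)$, ellipticity gives $\varphi U_i\to0$.

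Near $y\in Y$ choose coordinates in which $h_0(y)$ is Euclidean, and an orthonormal frame. Let $\cP_y$ be the operator on the half-space which is the Fourier multiplier $\cP_\eta$. Given $\ve>0$, we claim that
\begin{equation}\label{eq:frozen}
\|\cP_y\varphi U_i\|\le\ve\|\varphi U_i\|+o(1)
\end{equation}
if $\varphi$ is supported close enough to $y$. It suffices to bound $(\cP-\cP_y)\varphi U_i$. On the first component, use continuity of the coefficients up to the boundary. On the second, recall that the essential norm of an operator of order zero is the supremum of its principal symbol. For each $\tau$, the difference between $\cT D^{i\tau}$ and its frozen symbol, applied to $\varphi\phi_i$, therefore has norm at most $\ve(\tau)\|\varphi\phi_i\|+o(1)$. Both $\ve(\tau)$ and the $o(1)$ are bounded uniformly in $\tau$, and $\ve(\tau)\to0$ as the support shrinks. Integration against $|\hat\psi|^2$ proves \eqref{eq:frozen}.

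In case (1), closed range and Plancherel give $\|\varphi U_i\|\le C\|\cP_y\varphi U_i\|$. So $\varphi U_i\to0$ if $\ve$ is small, and a partition of unity finishes the proof.

In case (2), closed range gives $|q(\eta)\phi|\le C\|\cP_\eta(v,\phi)\|$. Freezing $Q$ as well, we get $\|\varphi Q\phi_i\|\le C\ve\|\varphi U_i\|+o(1)$, with $C$ independent of $\ve$. Sum the squares over a family with $\sum\varphi^2=1$ near $Y$. Since $\sum\|\varphi U_i\|^2\le\|U_i\|^2+o(1)$, we obtain $\limsup\|Q\phi_i\|\le C'\ve$ for every $\ve$.
\end{proof}

\begin{proposition}\label{prop:semi}
For a frame near $\zeta_0$, the operator $\cP(\zeta_0)$ has finite dimensional kernel and closed range.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:freeze}(1), it suffices to show that $\cP_\eta$ is injective for $|\eta|=1$. The indicial roots of $P_\eta$ have real part less than $\nu$, so a solution which is $O(\rho^\nu)$ at $0$ vanishes identically.

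For the frame $K$, a null vector $(v,\phi)$ gives a tempered solution $u=\rho^\nu v+K_\eta\phi$. Since $u-u^\eta(\zeta_0)\phi=O(\rho^\nu)$, we have $u=u^\eta(\zeta_0)\phi$. Lemma~\ref{lem:model} gives $\phi=0$, and then $v=0$.

For the frame $\tilde K$, the residue computation of Lemma~\ref{lem:frames} gives
\[
\tilde K_\eta(\zeta)=u^\eta(\zeta)(1+\cN_\eta(\zeta))+O(\rho^\nu)
\]
uniformly on a small circle about $\zeta_0$. Here $\cN_\eta$ is a nilpotent matrix which is meromorphic at $\zeta_0$. The families $\tilde K_\eta$ and $u^\eta$ are holomorphic. If $\cN_\eta$ had a pole with leading coefficient $C$, Cauchy's formula would give $u^\eta(\zeta_0)C=O(\rho^\nu)$, hence $u^\eta(\zeta_0)C=0$, contrary to Lemma~\ref{lem:model}. So $\cN_\eta$ is holomorphic and the display holds at $\zeta_0$. The previous argument now applies to $(1+\cN_\eta)\phi$.
\end{proof}

\section{Obstructions}\label{sec:obs}

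In this section $g$ is not $m$-admissible, $(j,k)$ is the pair of Theorem~\ref{thm:bad}, and $N$ is large (and odd if $j=k$).

\subsection{The points $\zeta_N$}
The relation $\lambda_a+\lambda_b=-N$ is equivalent to
\[
2\lambda_a=-N-\frac{\ell_b^2-\ell_a^2}N,\qquad2\lambda_b=-N+\frac{\ell_b^2-\ell_a^2}N .
\]
So $\zeta_N$ exists. At $\zeta_N$ the $\lambda_i$ are real, distinct and equal to $-\frac N2+O(N^{-1})$, and $\zeta_N\notin\B$. The relation also gives
\[
2(\lambda_0^2+\ell_0^2)=\tfrac12N^2+\ell_a^2+\ell_b^2+\tfrac12N^{-2}(\ell_a^2-\ell_b^2)^2,
\]
which for large $N$ determines the pair $\{a,b\}$. Hence $\lambda_j+\lambda_k=-N$ is the only integer relation at $\zeta_N$, and no $\lambda_i$ is an integer there. The function $w=\lambda_j+\lambda_k+N$ is a local coordinate centred at $\zeta_N$.

Let $(a,b)$ be $(j,k)$ or $(k,j)$. At $\zeta_N$, put $u_b^<=\sum_{q<N}\rho^{\lambda_b+q}F_q(\lambda_b)\pi_b$. Then $Pu_b^<=O(\rho^{-\lambda_a})$. The $\E_a$-component of the coefficient of $\rho^{-\lambda_a}$ is a differential operator $\cO_{ab}:C^\infty(Y;\E_b)\to C^\infty(Y;\E_a)$, which we call the \emph{obstruction}. By \eqref{eq:rec}, $K(\zeta)$ has at most a simple pole at $w=0$, which first appears in
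\[
\pi_aF_N(\lambda_b)\pi_b=-\frac{\cO_{ab}}{2\lambda_aw}+O(1).
\]
The residue of the series $u_b$ is a formal solution with leading exponent $-\lambda_a$. Therefore, for smooth $\phi$,
\begin{equation}\label{eq:resK}
\operatorname{Res}_{w=0}K(\zeta)\phi-K(-\zeta_N)\cA\phi\in\rho^\nu H^2(X),
\end{equation}
where the only nonzero blocks of $\cA$ are
\[
\pi_a\cA\pi_b=-\frac{\Gamma(1-\lambda_a)}{2\lambda_a\Gamma(1+\lambda_b)}\,D^{\lambda_a}\cO_{ab}D^{\lambda_b}.
\]

\begin{proposition}\label{prop:obs}
There is $\kappa\in\N$ such that, for all large $N$ of a suitable parity, $\cA\in\Psi^{-\kappa}(Y)$ and $s(\zeta_N,\eta)^{-1}\sigma_{-\kappa}(\cA)(y,\eta)$ is not nilpotent for some $(y,\eta)$ with $|\eta|=1$.
\end{proposition}

For two formal series with real exponents, let $[u,u']$ be the coefficient of $\rho^0$ in their $L^2(Y)$ product. By \eqref{eq:P}, $[Pu,u']=[u,Pu']$. So for \emph{any} series $\tilde u\in\rho^{\lambda_a}C^\infty(Y;\E)[[\rho]]$ with leading coefficient $\phi\in C^\infty(Y;\E_a)$,
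\begin{equation}\label{eq:pair}
(\phi,\cO_{ab}\phi')=[P\tilde u,u_b^<\phi'] .
\end{equation}
Taking $\tilde u=u_a^<\phi$ shows that $\cO_{ab}=\cO_{ba}^*$.

\subsection{Failure of the curvature condition}
Let $W=\Ric+ng$ if $m=2$. If $m\ge3$, let $W$ be $R$ minus the curvature tensor of constant curvature $-1$. In our frames
\[
W=\rho^\kappa W_0+O(\rho^{\kappa+1}),\qquad\kappa\ge1,\quad W_0\not\equiv0 .
\]
Lemma~\ref{lem:T} gives $T\sim\rho^\kappa\sum_{p\ge0}\rho^pT_p$, where $T_0(y)$ is linear in $W_0(y)$. Fix $y$ with $W_0(y)\ne0$. Given a unit covector $\eta$ at $y$, take $\be_1=\eta$, and let $\Theta_\theta$ be the rotation through the angle $\theta$ from $\be_0$ towards $\be_1$. Define
\[
\Xi(\eta)=\int_0^\pi\sin^{\kappa-1}\theta\;\pi_m\Theta_{-\theta}T_0\Theta_\theta\pi_j\,d\theta:\ E_j\to E_m,
\]
with $E_j\subset V_{m-1}$. This is the integral of $\rho^\kappa T_0$, in a parallel frame, along the geodesic $\rho=\sin\theta$ of the half-space.

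\begin{lemma}\label{lem:xray}
There is $\eta$ with $\Xi(\eta)\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Let $\be_1,\be_2$ be any orthonormal pair tangent to $Y$, and put
\[
t_\theta=\cos\theta\,\be_0+\sin\theta\,\be_1,\qquad e_\theta=-\sin\theta\,\be_0+\cos\theta\,\be_1+i\be_2 .
\]
Then $e_\theta$ is null and orthogonal to $t_\theta$. Write $e=\be_1+i\be_2$. We pair $\Xi\phi$ with $(\bar e\cdot\xi)^m$, taking $\phi=e\cdot\xi$ if $m=2$ and $\phi=\xi_0^2(\bar e\cdot\xi)^{m-3}$ if $m\ge3$. By \eqref{eq:null} and Lemma~\ref{lem:T}, the integrand is $\sin^{\kappa-1}\theta$ times a nonzero constant times the coefficient of $\rho^\kappa$ in
\[
(\nabla_{e_\theta}W)(e_\theta,e_\theta)\quad(m=2),\qquad(\nabla_{e_\theta}W)(e_\theta,t_\theta,e_\theta,t_\theta)\quad(m\ge3).
\]
(For $m\ge3$ the first derivatives of $\Theta_\theta\phi$ vanish at $e_\theta$.)

To leading order, a vector $a$ with constant components satisfies $\nabla_xa=(x\cdot a)\be_0-a_0x$. For $x=e_\theta$ and $a\perp e_\theta$ this is $-a_0e_\theta$. So in both cases $\nabla_{e_\theta}$ acts as multiplication by $-(\kappa+2)\sin\theta$. We conclude that
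\[
\int_0^\pi\sin^\kappa\theta\;W_0(e_\theta,e_\theta)\,d\theta=0,\quad\text{respectively}\quad\int_0^\pi\sin^\kappa\theta\;W_0(e_\theta,t_\theta,e_\theta,t_\theta)\,d\theta=0 .
\]
For the weight $\sin^\kappa\theta$, terms odd in $\cos\theta$ drop out, and $\cos^2\theta$ has mean $1/(\kappa+2)$. Below we write the components of $W_0$ without the subscript $0$.

For $m=2$, the real and imaginary parts give
\[
(\kappa+1)W_{00}+W_{11}=(\kappa+2)W_{22},\qquad W_{02}=0 .
\]
Exchanging $\be_1$ and $\be_2$ gives $W_{11}=W_{22}=W_{00}$. As the pair is arbitrary, $W_0(y)$ is a multiple of the metric.

For $m\ge3$ we have $e_\theta\wedge t_\theta=\be_1\wedge\be_0+i\be_2\wedge t_\theta$. The real and imaginary parts give
\[
(\kappa+2)W_{0101}=W_{0202}+(\kappa+1)W_{1212},\qquad W_{1021}=0 .
\]
Exchanging $\be_1$ and $\be_2$ gives $W_{0101}=W_{0202}=W_{1212}$, and the common value does not depend on the pair. Every $2$-plane is spanned by $\be_2$ and some $t_\theta$, for a suitable pair. So $W_0(y)$ has constant sectional curvature.

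In either case $\Ric+ng=c\rho^\kappa g+O(\rho^{\kappa+1})$ above $y$, with $c\ne0$. At order $\rho^\kappa$ the contracted Bianchi identity reads $\kappa c=\frac{n+1}2\kappa c$. This is impossible for $n\ge2$.
\end{proof}

Fix such an $\eta$ and write $J=J_\eta$. Set $\Xi_\pm=\Xi\pm J\Xi J$. Then $J\Xi_\pm J=\pm\Xi_\pm$, and at least one of $\Xi_\pm$ is nonzero.

\begin{lemma}\label{lem:limit}
The operator $\cO_{mj}$ has order at most $Q=N-\kappa$. Let $o_N$ be its symbol of order $Q$ at $(y,\eta)$. There are scalars $c_N$ such that $c_No_N\to J\Xi_\pm$ as $N\to\infty$ with $(-1)^{Q+m-1-j}=\pm1$.
\end{lemma}

\begin{proof}
In rank $m-1$ the summand $\E_m$ is absent, so the formal solution $u=\sum_q\rho^{\lambda_j+q}F_q(\lambda_j)\phi$ exists at $\zeta_N$. Apply \eqref{eq:pair} to $\tilde u=\dd u$. Its leading coefficient is $(\ell_m+\lambda_j)\xi_0\phi$, and $P\tilde u=Tu$. This gives
\[
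(\ell_m+\lambda_j)(\cO_{mj}\xi_0\phi,\phi')=\sum_{p+q+q'=Q}\big(T_pF_q(\lambda_j)\phi,F_{q'}(\lambda_m)\phi'\big).
\]
So the order is at most $Q$, and $o_N$ is proportional to $\sum_{q+q'=Q}F^\eta_{q'}(\lambda_m)^*T_0F^\eta_q(\lambda_j)$.

We express the $F_q^\eta$ as moments of the Poisson kernel, in the half-space form also used in \cite{DFG}. Here $x\in\R^n$ is the boundary variable. For $\phi\in E_a$, the section $\rho^{-\lambda_a}\phi$ solves the equation on the half-space. Its pullback by the inversion in the unit sphere is $\rho^{\lambda_a-n}\Psi_a(x/\rho)\phi$, where
\[
\Psi_a(x)=(1+|x|^2)^{\lambda_a-\frac n2}J_\omega,\qquad\omega=\frac{(1,x)}{\sqrt{1+|x|^2}} .
\]
Its Fourier transform $\rho^{\lambda_a}\hat\Psi_a(\rho\eta)\phi$ is annihilated by $P_\eta$. It has a Taylor expansion at $\rho=0$ through every order $q<-2\lambda_a$, and the coefficients obey \eqref{eq:rec}. By Schur's lemma $\int\Psi_a\,dx$ is a scalar $\gamma_a$ on $E_a$. Hence
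\[
\gamma_aF_q^\eta(\lambda_a)\phi=\frac{(-i)^q}{q!}\int x_1^q\,\Psi_a(x)\phi\,dx,\qquad q<-2\lambda_a .
\]
Now $-2\lambda_j=N+\ve$ and $-2\lambda_m=N-\ve$, with $\ve=O(N^{-1})$. As $\kappa\ge1$, this formula covers all $q\le Q$. By the binomial theorem, a multiple of $\langle o_N\phi,\phi'\rangle$ equals
\[
\iint(x_1-x_1')^Q\langle T_0\Psi_j(x)\phi,\Psi_m(x')\phi'\rangle\,dx\,dx' .
\]
Pass to the hemisphere $\omega_0>0$, using $dx=\omega_0^{-n-1}d\omega$. The integral becomes
\[
\iint(\omega_1\omega_0'-\omega_0\omega_1')^Q\,\omega_0^{\kappa-1+\ve}\,(\omega_0')^{\kappa-1-\ve}\,\langle T_0J_\omega\phi,J_{\omega'}\phi'\rangle\,d\omega\,d\omega' .
\]

Write $(\omega_0,\omega_1)=r(\cos\alpha,\sin\alpha)$ with $|\alpha|<\frac\pi2$, and similarly for $\omega'$. The measure $d\omega$ is the product of $d\alpha$ and Lebesgue measure in the remaining coordinates. The first factor of the integrand is $(rr')^Q\sin^Q(\alpha-\alpha')$. After normalisation it concentrates at $r=r'=1$ and $\alpha-\alpha'=\pm\frac\pi2$, with weight $(\pm1)^Q$. Since $\cos^{\kappa-1\pm\ve}\alpha\to\cos^{\kappa-1}\alpha$ in $L^2$, the integral in $\alpha$, with the other variables $\alpha-\alpha'$, $r$, $r'$ and the transverse directions held fixed, converges uniformly to a continuous function of those variables. We may therefore pass to the limit.

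On the limit set put $\theta=2\alpha$. Then $J_\omega=\Theta_\theta J_{\be_0}$, $J_{\omega'}=\Theta_\theta J$ and $\cos\alpha\cos\alpha'=\frac12|\sin\theta|$. Also $J_{\be_0}=(-1)^{m-1-j}$ on $E_j$. Up to a nonzero constant, the limit is the form of the operator
\[
J\int_0^\pi\sin^{\kappa-1}\theta\;\pi_m\big(\Theta_{-\theta}T_0\Theta_\theta+(-1)^Q\Theta_\theta T_0\Theta_{-\theta}\big)\pi_j\,d\theta .
\]
In the second term substitute $\theta\mapsto\pi-\theta$ and use $\Theta_\pi=J_{\be_0}J$. This gives $J(\Xi+(-1)^{Q+m-1-j}J\Xi J)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs} when the curvature condition fails]
Since $\lambda_j+\lambda_m=-N$, Lemma~\ref{lem:limit} gives $\cA\in\Psi^{-\kappa}$. Choose the parity of $N$ so that $\Xi_\pm\ne0$. On $E_j$, the square of $s^{-1}\sigma_{-\kappa}(\cA)$ is a nonzero multiple of $s^{-1}o_N^*s^{-1}o_N$. By Lemmas~\ref{lem:model} and~\ref{lem:limit}, scalar multiples of this operator converge to
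\[
J(J\Xi_\pm)^*J(J\Xi_\pm)=J\Xi_\pm^*J\Xi_\pm=\pm\,\Xi_\pm^*\Xi_\pm .
\]
The limit has nonzero trace, so the operator is not nilpotent for large $N$.
\end{proof}

\subsection{Failure of evenness}
\begin{proof}[Proof of Proposition~\ref{prop:obs} when only evenness fails]
Let $\kappa$ be the least odd number with $h_\kappa\not\equiv0$, and put $\lambda=\lambda_0$. Since $\E_0$ is a line bundle, it suffices to show that $\cO_{00}$ has order exactly $N-\kappa$.

By Lemma~\ref{lem:T} and \eqref{eq:dlead}, $\dd^m$ maps the scalar series $u_0(\lambda)$ to $\prod_{i=1}^m(\ell_i+\lambda)$ times the series $u_0(\lambda)$ of rank $m$. Comparing residues at $\lambda=-\frac N2$, the obstruction in rank $m$ is $\prod_{i=1}^m\frac{\ell_i-\lambda}{\ell_i+\lambda}$ times the scalar one. So we may take $m=0$.

Let $P^\even$ be the formal operator defined by the even part of $h$. As $N$ is odd, it has a formal solution $\tilde u$ with exponent $\lambda=-\frac N2$ and any leading coefficient. In $P-P^\even$, the coefficient of $\rho^p$ has order at most $p-\kappa$. Equality can occur only for $p=\kappa$, where the coefficient is a function $V$, and for $p=\kappa+2$, where its symbol is $-h_\kappa(\eta,\eta)$. By \eqref{eq:pair}, $\cO_{00}$ has order at most $N-\kappa$. For $|\eta|=1$ its symbol of that order is a nonzero multiple of
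\[
V(y)M_\kappa-h_\kappa(\eta,\eta)M_{\kappa+2},
\]
where $M_a$ is the coefficient of $\rho^0$ in $\rho^aI_\lambda(\rho)^2$. The classical series \cite[\S5.4]{W}
\[
I_\lambda(\rho)^2=\sum_{p\ge0}\frac{(2\lambda+p+1)_p}{p!\,\Gamma(\lambda+p+1)^2}\Big(\frac\rho2\Big)^{2\lambda+2p}
\]
gives, for odd $a$ and $2p=N-a$,
\[
M_a=(-1)^p\,2^a\binom{a+p-1}{p}\Gamma\big(1-\tfrac a2\big)^{-2}.
\]
Hence $|M_{\kappa+2}/M_\kappa|\to\infty$. At a point where $h_\kappa(\eta,\eta)\ne0$, the symbol is therefore nonzero for large $N$.
\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:all} and~\ref{thm:good}}
Let $\Omega$ be the part of $\Sigma$ over a large disc $\{|z|<R_0\}$, with the exceptional set of the relevant statement removed. It is connected. Take $\nu>\max_k\sup_\Omega|\lambda_k|$. Every point of $\Omega$ has a frame: $\tilde K$ for Theorem~\ref{thm:all}, and $K$ for Theorem~\ref{thm:good}, by Lemma~\ref{lem:holo}. By Proposition~\ref{prop:semi} and the stability of the semi-Fredholm index \cite[IV.5.17]{Kato}, every point is the centre of a disc on which $\cP(\zeta)$ is semi-Fredholm with constant index.

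We show that $\cP(\zeta)$ is bijective at generic points with $z\ll0$ and all $\lambda_k>0$. By Lemma~\ref{lem:frames} we may use the frame $K$. The operator $\cU$ is injective and takes values in $L^2(X)$, and $z$ is in the resolvent set. So $\cP$ is injective.

Since the range is closed, surjectivity follows once we show that $u=(\Delta-z)^{-1}f$ lies in the range of $\cU$ for every $f\in C_c^\infty$. Conjugation by $\rho$ changes $\Delta$ by a first order operator with bounded coefficients. So for $z\ll0$ the resolvent preserves $\rho H^\infty(X)$, and $u\in\rho H^\infty(X)$. Let $V$ be a derivative along $Y$, cut off to the collar. Then $Vu\in H^\infty(X)$, and $[P,V]$ is a combination of products of at most two of $\rdr$ and $\rho\partial_y$, with smooth coefficients. Hence $PVu\in\rho H^\infty(X)$, and so $Vu\in\rho H^\infty(X)$. By induction the same holds for any product of such $V$. Now solve the ordinary differential equation
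\[
\I(\rdr)u=f-\rho B_1u-\rho^2B_2u
\]
repeatedly, gaining one power of $\rho$ each time. The exponents $-\lambda_k$ are excluded because $u\in L^2$. We obtain $u\sim\sum u_k(\lambda_k)\phi_k$ with smooth $\phi_k$, so $u$ is in the range of $\cU$.

By the analytic Fredholm theorem, if $\cP$ is bijective at one point of one of our discs, then $\cP^{-1}$ is meromorphic on that disc with finite rank poles. In that case $\cP$ is bijective at some generic point of any overlap with another disc. By Lemma~\ref{lem:frames}, the same holds there for the other frame. As $\Omega$ is connected, $\cP$ has index zero and a meromorphic inverse on every disc. By Lemma~\ref{lem:frames} again, the families
\begin{equation}\label{eq:R}
\Res(\zeta)=\cU(\zeta)\cP(\zeta)^{-1}\rho^{-\nu}:\ \rho^\nu L^2(X)\to\rho^{-\nu}L^2(X)
\end{equation}
agree on overlaps, and they equal $(\Delta-z)^{-1}$ near the starting points. Elliptic regularity gives the stated mapping property. Letting $R_0\to\infty$ completes the proof. \qed

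\subsection{Proof of Theorem~\ref{thm:bad}}
Take $N$ and $\kappa$ as in Proposition~\ref{prop:obs}, and take $\nu$ large. Let $\zeta$ range over a small disc about $\zeta_N$, with coordinate $w$. There are no integer relations for $w\ne0$. So $K(\zeta)$ is a frame on the punctured disc and $K(-\zeta)$ is a frame on the whole disc, and the corresponding maps $\cU$ are injective. Moreover $\cP(-\zeta)$ is invertible. Indeed it has index zero, and it is injective because $\Re z\ll0$ and $\cU(-\zeta)$ takes values in $L^2$.

For $f\in\rho^\nu L^2$, let $\beta(\pm\zeta)f\in H^\nu(Y)$ be the second component of $\cP(\pm\zeta)^{-1}\rho^{-\nu}f$. Define the scattering operators
\[
S(\zeta)=-\beta(-\zeta)PK(\zeta),\qquad S'(\zeta)=-\beta(\zeta)PK(-\zeta).
\]
Thus $S\phi$ is the unique $\phi'$ for which some section
\[
K(\zeta)\phi+K(-\zeta)\phi'+\rho^\nu v,\qquad v\in H^2(X),
\]
is annihilated by $P$. This description shows that $SS'=1$ wherever $\cP(\zeta)$ is invertible. It also shows that $S$ does not depend on $\nu$, so that $S$ is bounded on $H^{\nu'}(Y)$ for all integers $\nu'\ge\nu$. By \eqref{eq:resK}, $S+\cA/w$ is holomorphic at $w=0$ on each of these spaces.

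Apply Lemma~\ref{lem:freeze}(2) to pairs $(\phi,\phi')$, with $q(\eta)(\phi,\phi')=\phi'-s(\zeta,\eta)\phi$. As in Proposition~\ref{prop:semi}, a null vector of the model gives a tempered solution $u^\eta(\zeta)\phi+u^\eta(-\zeta)\phi'$, so the hypothesis holds by Lemma~\ref{lem:model}. We conclude that $S-\Op(s(\zeta))$ is compact on each $H^{\nu'}$ when $w\ne0$. The holomorphic family $S+\cA/w-\Op(s(\zeta))$ is then compact at $w=0$ as well. With $G=\Op(s(\zeta_N)^{-1})$,
\begin{equation}\label{eq:GS}
GS=1+C(w)-G\cA/w,
\end{equation}
where $C(w)$ is holomorphic and $C(0)$ is compact on each $H^{\nu'}$.

Suppose now that $\Res$ is meromorphic at $\zeta_N$, say $w^{r-1}\Res$ is holomorphic on the disc. We claim that $w^{r-1}S'$ is holomorphic too. Since $\cU(\zeta)$ is injective and $C_c^\infty$ is dense, \eqref{eq:R} shows that $\cP(\zeta)^{-1}$ has no pole for $w\ne0$. Let $f\in C_c^\infty$, and let $e$ be a section of $\E_i$ with $De=te$. The exponents are close to one another, so \eqref{eq:weak} gives
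\[
\rho^{-\lambda_i}\big(\Res(\zeta)f(\rho,\cdot),e\big)\longrightarrow\frac{t^{\lambda_i}}{\Gamma(\lambda_i+1)}\big(\beta(\zeta)f,e\big)\qquad(\rho\to0),
\]
uniformly on circles about $w=0$. After multiplication by $w^{r-1}$ the left side is holomorphic inside the circle, hence so is the limit. By density, $w^{r-1}\beta(\zeta)$ has no negative Laurent coefficients. This proves the claim.

Choose a finite rank spectral projection $\Pi$ of $D$, and shrink the disc, so that $C_1(w)=(1-\Pi)C(w)$ has norm at most $\frac12$ on $H^{\nu+i\kappa}$ for $0\le i\le r+1$. Put
\[
G'=(1+C_1)^{-1}G,\qquad\cC=(1+C_1)^{-1}(G\cA-w\Pi C).
\]
Both are holomorphic, and $\cC$ maps $H^{\nu+i\kappa}$ to $H^{\nu+(i+1)\kappa}$ for $0\le i\le r$. From \eqref{eq:GS} and $SS'=1$ we get $S'=G'+w^{-1}\cC S'$. Iterating,
\[
S'=\sum_{i=0}^rw^{-i}\cC^iG'+w^{-r-1}\cC^{r+1}S' .
\]
Multiply by $w^{r-1}$ and integrate over a circle about $0$. The left side gives zero, so
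\[
\cC(0)^rG'(0)=-\frac1{2\pi i}\oint w^{-2}\,\cC^{r+1}S'\,dw:\ H^\nu\to H^{\nu+(r+1)\kappa}.
\]
In particular this operator is compact from $H^\nu$ to $H^{\nu+r\kappa}$. Since $C_1(0)$ is compact on each space, $(G\cA)^rG$ is also compact from $H^\nu$ to $H^{\nu+r\kappa}$. It is a pseudodifferential operator of order $-r\kappa$, so its principal symbol $(s^{-1}\sigma_{-\kappa}(\cA))^rs^{-1}$ vanishes. This contradicts Proposition~\ref{prop:obs}. Hence $\zeta_N$ is an essential singularity. \qed

\section{Symmetric Cotensors of Rank 2}\label{sec:two}

For $m=2$ the thresholds are
\[
\tau_0=\tfrac14n^2,\qquad\tau_1=\tfrac14(n-2)^2,\qquad\tau_2=\tfrac14n(n-8),
\]
and $\B$ consists of the points above $z=0$, $z=-(n+1)$ and $z=-2n$. For an even metric, the resolvent is meromorphic with finite rank poles off $\B$, except possibly where $\lambda_0+\lambda_1$ or $\lambda_1+\lambda_2$ is a negative odd integer, or $\lambda_0+\lambda_2$ is a negative even integer.

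If $\Ric+ng=O(\rho^\infty)$, all of these exceptions disappear, whatever the metric is in the interior. Otherwise the point
\[
\lambda_2=-\frac N2+\frac{n+1}{2N},\qquad\lambda_1=-\frac N2-\frac{n+1}{2N},\qquad\lambda_0<0
\]
is an essential singularity for every large odd $N$. The parity is forced by Theorem~\ref{thm:all}.

As an example, suppose that $h=h_0$ near $Y$. Then $g$ is even and $\Ric+ng=\Ric(h_0)$ on the collar. On $2$-tensors the resolvent is therefore meromorphic off a finite set exactly when $h_0$ is Ricci flat. In every higher rank this happens exactly when $h_0$ is flat.

\begin{thebibliography}{DFG15}

\bibitem[BO12]{BO} U. Bunke and M. Olbrich, \emph{Towards the trace formula for convex-cocompact groups}, in Contributions in Analytic and Algebraic Number Theory, Springer, 2012.

\bibitem[CP04]{CP} G. Carron and E. Pedon, \emph{On the differential form spectrum of hyperbolic manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004).

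\bibitem[DFG15]{DFG} S. Dyatlov, F. Faure and C. Guillarmou, \emph{Power spectrum of the geodesic flow on hyperbolic manifolds}, Anal. PDE 8 (2015).

\bibitem[GZ03]{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. 152 (2003).

\bibitem[Gui05]{G} C. Guillarmou, \emph{Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005); arXiv:math/0311424.

\bibitem[Had17]{H} C. Hadfield, \emph{Resonances for symmetric tensors on asymptotically hyperbolic spaces}, Anal. PDE 10 (2017); arXiv:1609.06527.

\bibitem[JS00]{JSB} M. S. Joshi and A. S\'a Barreto, \emph{Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. 184 (2000).

\bibitem[Kan09]{Kan} J. Kantor, \emph{Eleven dimensional supergravity on edge manifolds}, Ph.D. thesis, University of Washington, 2009.

\bibitem[Kat76]{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

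\bibitem[KM16]{KM} T. Krainer and G. A. Mendoza, \emph{Boundary value problems for first order elliptic wedge operators}, Amer. J. Math. 138 (2016); arXiv:1307.2398.

\bibitem[Lic61]{L} A. Lichnerowicz, \emph{Propagateurs et commutateurs en relativit\'e g\'en\'erale}, Publ. Math. IH\'ES 10 (1961).

\bibitem[Maz91]{M} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations 16 (1991).

\bibitem[MM87]{MM} R. Mazzeo and R. B. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. 75 (1987).

\bibitem[MV14]{MV} R. Mazzeo and B. Vertman, \emph{Elliptic theory of differential edge operators, II: boundary value problems}, Indiana Univ. Math. J. 63 (2014); arXiv:1307.2266.

\bibitem[See67]{S} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967).

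\bibitem[SW19]{SW} U. Semmelmann and G. Weingart, \emph{The standard Laplace operator}, Manuscripta Math. 158 (2019); arXiv:1708.04775.

\bibitem[Usu26]{U} M. Usula, \emph{Boundary value problems for $0$-elliptic operators}, Ars Inveniendi Analytica (2026), Paper No.~4; arXiv:2412.06084.

\bibitem[Vas13]{V1} A. Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces} (with an appendix by S. Dyatlov), Invent. Math. 194 (2013).

\bibitem[Vas17]{V2} A. Vasy, \emph{Analytic continuation and high energy estimates for the resolvent of the Laplacian on forms on asymptotically hyperbolic spaces}, Adv. Math. 306 (2017); arXiv:1206.5454.

\bibitem[Wat44]{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
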